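\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}
\newtheorem*{problem*}{Problem}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\allowdisplaybreaks

\title{Theta series of higher degree: their values and their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D45, 11F27, 11N36, 30B10, 30D35.}
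\keywords{Equal sums of like polynomials, gap series, infinite products, Picard property, theta functions, value distribution.}

\begin{document}

\begin{abstract}
The theta series $1+2\sum_{n\ge1}(-1)^nq^{n^2}$ has no zero in the unit disc. We prove that this cannot happen in any higher degree. If $P$ has degree at least three then, for every choice of signs, $\sum_{n\ge1}\pm q^{P(n)}$ takes every complex value infinitely often near every point of the unit circle. The same holds for a large class of coefficients of polynomial growth. We determine the order of magnitude of the counting function of the solutions in every sector, and its asymptotic main term for powers of large degree. As a consequence, none of these series has a product expansion like those of Euler, Gauss, and Jacobi.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A {\it gap series} is a power series in which most coefficients vanish. The classical examples come from the theory of partitions. Writing $(q;q)_\infty:=\prod_{n\ge1}(1-q^n)$ for $|q|<1$, the identities of Euler, Gauss, and Jacobi read
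\begin{equation}\label{classical}
\begin{gathered}
\sum_{n\ge1}\left(\frac{12}{n}\right)q^{\frac{n^2-1}{24}}=(q;q)_\infty,\qquad
1+2\sum_{n\ge1}(-1)^nq^{n^2}=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty},\\
\sum_{n\ge0}(-1)^n(2n+1)q^{\frac{n(n+1)}2}=(q;q)_\infty^3.
\end{gathered}
\end{equation}
The three series are unbounded in the unit disc, and the products show that they omit the value $0$. This depends on the precise signs. False theta functions have exponents of the same shape and may well vanish; see \cite{Ra} for a recent study of one example.

A holomorphic function in the unit disc has the {\it Picard property} if it takes every complex value infinitely often. It is an old theme that long gaps force this property. Suppose that $\sum_{n\ge1}a(n)q^{\lambda_n}$ has {\it Hadamard gaps}, that is, $\inf_n\frac{\lambda_{n+1}}{\lambda_n}>1$. Weiss and Weiss \cite{WW} obtained the Picard property if this infimum is large and $\sum_n|a(n)|=\infty$. Fuchs \cite{Fu} obtained it for all Hadamard gaps if $a(n)\not\to0$. Murai \cite{Mu}, in his work on a conjecture of Paley, showed that it is enough for the function to be unbounded.

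Much less is known if $\lambda_n$ grows polynomially. The theorems of Nicholls and Sons \cite{NS} allow such exponents, but in exchange the function has to grow quickly, which excludes bounded coefficients. Nazarov, Nishry, and Sodin \cite{NNS} proved that $\sum_n\pm a(n)q^{n}$ has the Picard property for {\it almost all} choices of signs if the radius of convergence is one and $\sum_n|a(n)|^2=\infty$. By \eqref{classical}, exceptional choices of signs do exist for quadratic exponents. These results leave the following question open.

\begin{problem*}
Can a series like those in \eqref{classical}, but with exponents given by a polynomial of degree at least three, omit a value in the unit disc? In particular, can it be an infinite product of the same kind?
\end{problem*}

We show that the answer to both questions is no. Throughout, $P\in\Q[x]$ has degree $k\ge3$ and positive leading coefficient, and
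\begin{equation}\label{deff}
f(q):=\sum_{n\ge1}a(n)q^{P(n)},
\end{equation}
where $a(n)\in\C$ vanishes unless $P(n)\in\N_0$. We only make assumptions on the size of the coefficients. Namely, we suppose that, for some $s\ge0$ and all large $N$,
\begin{equation}\label{hyp}
a(n)\ll n^s,\qquad \sum_{n\le N}|a(n)|^2\gg N^{2s+1}.
\end{equation}
Examples are $\sum_{n\ge1}\pm q^{n^3}$ with arbitrary signs, $\sum_{n\ge1}\chi(n)n^sq^{n^k}$ with a Dirichlet character $\chi$, and $\sum_{n\ge1}\mu(n)q^{\binom{n+2}3}$ with the M\"obius function $\mu$.

Let $g$ be a bounded holomorphic function in the unit disc, for instance a constant. For an interval $\cI\subset[0,1)$ of length $|\cI|>0$, define the {\it counting function}
\[
Z_{\cI}(r):=\sum_{\substack{f(q)=g(q),\ 0<|q|<r\\ \frac{1}{2\pi}\arg(q)\in\cI}}\log\left(\frac r{|q|}\right),
\]
where solutions are counted with multiplicity. Our main result gives its order of magnitude.

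\begin{theorem}\label{thm1}
There exists $c>0$, depending only on $P$, with the following property. If \eqref{hyp} holds then, for every $g$ and every $\cI$, we have
\[
c\,\frac{2s+1}{2k}|\cI|\le\liminf_{r\to1^-}\frac{Z_{\cI}(r)}{\log\left(\frac1{1-r}\right)}\le\limsup_{r\to1^-}\frac{Z_{\cI}(r)}{\log\left(\frac1{1-r}\right)}\le\frac{2s+1}{2k}|\cI|.
\]
\end{theorem}

\noindent Taking $g$ constant answers the first question.

\begin{corollary}\label{cor1}
Assume \eqref{hyp}, and let $w\in\C$. In every neighborhood of every point of the unit circle, the equation $f(q)=w$ has infinitely many solutions, and these satisfy $\sum(1-|q|)=\infty$.
\end{corollary}

Every non-zero formal power series can be written uniquely as $Cq^m\prod_{n\ge1}(1-q^n)^{c(n)}$. In \eqref{classical}, as for all eta-quotients, the exponents $c(n)$ are periodic. In higher degree they cannot even be subexponential, which answers the second question.

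\begin{corollary}\label{cor2}
Assume \eqref{hyp}, let $g$ be a polynomial, and write $f(q)-g(q)=Cq^m\prod_{n\ge1}(1-q^n)^{c(n)}$. Then we have
\[
\limsup_{n\to\infty}|c(n)|^{\frac1n}>1.
\]
\end{corollary}

For powers of large degree, the upper bound in Theorem \ref{thm1} is the true main term. So the solutions are equidistributed in argument, whatever the phases of the coefficients are.

\begin{theorem}\label{thm2}
Let $P(x)=x^k$ with $k\ge11^{24}$, and assume \eqref{hyp}. For every $g$ and every $\cI$ we have, as $r\to1^-$,
\[
Z_{\cI}(r)\sim\frac{2s+1}{2k}|\cI|\log\left(\frac1{1-r}\right).
\]
\end{theorem}

\begin{remark*}
The condition $k\ge3$ in Theorem \ref{thm1} and its corollaries is best possible, as \eqref{classical} and the geometric series show. For $3\le k<11^{24}$, and for general $P$, we obtain the order of magnitude of $Z_\cI$ but not its main term.
\end{remark*}

We briefly describe the proof. By Jensen's formula, a large function with few zeros has to be extremely small somewhere; for theta functions this happens near roots of unity. Subharmonicity then makes it small along whole arcs. We bound the number of such arcs through the variance of local averages of $|f|^2$, which leads to counting nearly equal differences $P(n)-P(n')$. Controlling $|f|^2$ by the differences of the exponents is an idea of Zygmund \cite[Chapter V]{Zy}, which Nazarov \cite{Na} developed into estimates for the small values of gap series. On the whole circle, the bound that we get does not rule out the behaviour seen in \eqref{classical}. However, for $k\ge3$ the differences are sparse, and the same bound holds on very short arcs. Comparing two circles then shows that extremely small values can only be caused by nearby zeros.

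In Section \ref{sec:prelim}, we collect the Diophantine and analytic tools. Section \ref{sec:count} contains the count of nearly equal differences. Theorem \ref{thm1} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm2} in Section \ref{sec:large}. We close with some questions in Section \ref{sec:cr}.

\section{Preliminaries}\label{sec:prelim}

We write $e(x):=e^{2\pi ix}$ and $x^\pm:=\max(\pm x,0)$. The letter $\e$ denotes an arbitrarily small positive number, which may change from line to line. For an interval $I$, we let $3I$ be the interval with the same center and three times the length.

\subsection{Diophantine estimates}

The first result is due to Hooley \cite{Ho2} for powers and to Wooley \cite{Wo} for cubic polynomials. The last remaining degree was settled by Browning \cite{Br}, whose introduction gives the references for the other degrees.

\begin{proposition}\label{paucity2}
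Let $P\in\Z[x]$ have degree at least three. There exists $\kappa>0$ such that the equation $P(n_1)+P(n_2)=P(n_3)+P(n_4)$ has $O(N^{2-\kappa})$ solutions in $\{1,\dots,N\}^4$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$.
\end{proposition}

Salberger and Wooley \cite{SW} treated $t$ powers on each side, for degrees $k\ge(2t-1)^{4t}$. We use the case $t=6$, and only for Theorem \ref{thm2}.

\begin{proposition}\label{paucity6}
Let $k\ge11^{24}$. The equation $n_1^k+\dots+n_6^k=m_1^k+\dots+m_6^k$ has $o(N^6)$ solutions in $\{1,\dots,N\}^{12}$ in which the $m_j$ are not a permutation of the $n_j$.
\end{proposition}

Next we need Heath-Brown's version for boxes of the bound of Bombieri and Pila \cite{BP}. It follows from \cite[Theorem 14]{HB}, applied to the homogenized polynomial and the box with sides $(N,B,1)$, together with B\'ezout's theorem.

\begin{lemma}\label{curves}
Let $1\le B\le N$. Let $C\in\Z[x,t]$ be irreducible over $\Q$, of total degree $d\ge2$, and with coefficients of size $N^{O(1)}$. If the monomial $x^d$ occurs in $C$, then $C$ has $O_{d,\e}(N^\e B^{\frac1d})$ integer zeros with $|x|\le N$ and $|t|\le B$.
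\end{lemma}

We also use Bombieri's extension of Weil's bound \cite[Theorem 6]{Bo}; see also \cite{CS}.

\begin{lemma}\label{bombieri}
Let $p>k$ be prime, and let $C\in\F_p[u,v]$ have degree $k$ and no linear factor over $\overline{\F}_p$. For $(\alpha,\beta)\in\F_p^2\setminus\{(0,0)\}$, we have
\[
\sum_{C(u,v)=0}e\left(\frac{\alpha u+\beta v}p\right)\ll_k\sqrt p.
\]
\end{lemma}

The following well-known fact comes from Hermite's power sum argument.

\begin{lemma}\label{valueset}
Let $d\ge2$ and let $p\equiv1\pmod d$ be prime. A polynomial $Q\in\F_p[x]$ of degree $d$ omits at least $\frac{p-1}{2d}$ values in $\F_p$.
\end{lemma}

\begin{proof}
Let $r(z)$ be the number of preimages of $z$, and put $j:=\frac{p-1}d$. For $0\le i\le j$, we have $\sum_z(r(z)-1)z^i=\sum_xQ(x)^i$ in $\F_p$. This vanishes for $i<j$ but not for $i=j$. By Vandermonde's determinant, $r(z)\ne1$ for more than $j$ values of $z$. As $r$ has mean one, at least half of these have $r(z)=0$.
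\end{proof}

\subsection{Mean values}

Majorizing the indicator function of an interval by a Fej\'er kernel gives the following standard bound.

\begin{lemma}\label{meanvalue}
Let $I$ be an interval, let $\xi_j\in\R$, and suppose that $\sum_j|c_j|<\infty$. Then we have
\[
\frac1{|I|}\int_I\Big|\sum_jc_je(\xi_jx)\Big|^2dx\ll\sum_{|\xi_j-\xi_{j'}|\le\frac1{|I|}}|c_jc_{j'}|.
\]
\end{lemma}

\subsection{Jensen's formula}

In this subsection, $F(\tau)$ is a non-zero holomorphic function of $q=e(\tau)$ in the unit disc, and $m_0$ is its order of vanishing at $q=0$. We denote its zeros in the upper half-plane by $\rho=\xi+i\eta$, with multiplicity. Let $U:=\log|F|$, and let
\[
\cP_t(x):=\frac{t}{\pi\left(x^2+t^2\right)}
\]
be the Poisson kernel, so that $\cP_t*\cP_{t'}=\cP_{t+t'}$. In the variable $\tau$, the Poisson--Jensen formula takes the following form.

\begin{lemma}\label{PJ}
For $y,t>0$ and $\tau=x+i(y+t)$, we have
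\[
U(\tau)=\left(\cP_t*U(\cdot+iy)\right)(x)-2\pi m_0t-\sum_{\eta>y}\frac12\log\left(1+\frac{4t(\eta-y)}{|\tau-\rho|^2}\right).
\]
The integral over $x\in\R$ of the summand belonging to $\rho$ equals $2\pi\min(t,\eta-y)$.
\end{lemma}

We also need Jensen's formula with a smooth weight.

\begin{lemma}\label{localJensen}
Suppose that $U^+(x+iy)\ll\log(\frac2y)$ for $0<y\le1$, and let $\phi$ be smooth with period one. Then we have, for $0<y\le1$,
\[
\int_0^1\phi(x)U(x+iy)dx=2\pi\sum_{\substack{0\le\xi<1\\ \eta>y}}\phi(\xi)(\eta-y)+O_{\phi,F}(1).
\]
\end{lemma}

\begin{proof}
By subharmonicity, $\int_0^1U(x+iy)dx$ is bounded below for $y\le1$. Hence $\int_0^1|U(x+iy)|dx\ll\log(\frac2y)$. Let $D(y)$ be the left-hand side minus the main term on the right-hand side. Since $\Delta U=2\pi\sum_\rho\delta_\rho$, the continuous function $D$ satisfies, as a distribution,
\[
D''(y)=-\int_0^1\phi''(x)U(x+iy)dx.
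\]
The right-hand side is integrable on $(0,1]$, so $D$ is bounded there.
\end{proof}

\section{Nearly equal differences of polynomial values}\label{sec:count}

In this section, $P(x)=ax^k+bx^{k-1}+\cdots$ has degree $k\ge3$ and non-negative integer coefficients. For $h\in\N$, put
\[
\Delta_h(n):=P(n+h)-P(n).
\]
This is a positive multiple of $h$, and it is strictly increasing in $n\in\N$. For integers $1\le L\le N$, we consider quadruples of integers with
\begin{equation}\label{box}
1\le n_1,n_2\le N,\qquad 1\le h_1,h_2\le L.
\end{equation}
The following bound has the size of the diagonal contribution. It is essential for us that no factor $N^\e$ is lost.

\begin{proposition}\label{count}
There exists $0<\delta<1$, depending only on $P$, such that the number of quadruples \eqref{box} with $|\Delta_{h_1}(n_1)-\Delta_{h_2}(n_2)|\le N^\delta$ is $O(NL)$.
\end{proposition}

To prove this, we study, for integers $|m|\le N$, the equation
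\begin{equation}\label{maineq}
\Delta_{h_1}(n_1)=\Delta_{h_2}(n_2)+m.
\end{equation}
Set $Y_j:=ka(2n_j+h_j)+2b$. Comparing the two leading coefficients shows that, for fixed $h_j$,
\begin{equation}\label{center}
\Delta_{h_j}(n_j)=\frac{ka}{(2ka)^{k-1}}h_jY_j^{k-1}+\left(\text{a polynomial in $Y_j$ of degree at most $k-3$}\right).
\end{equation}
We call a quadruple {\it special} if $h_1Y_1^{k-1}=h_2Y_2^{k-1}$. Our first estimate is useful if $L$ is small.

\begin{lemma}\label{short}
For $|m|\le N$, equation \eqref{maineq} has $O(N^{\frac12+\e}L^{\frac32})$ non-special solutions with \eqref{box}.
\end{lemma}

\begin{proof}
We may restrict to $H\le h_1<2H$, where $H\le L$ is a power of two. Write $n_2=r+h_1t$ with $1\le r\le h_1$ and $0\le t\le\frac NH$. Then \eqref{maineq} gives $h_1\mid(\Delta_{h_2}(r)+m)$. There are at most $2HL$ pairs $(h_2,r)$. If $\Delta_{h_2}(r)+m\ne0$, then the divisor bound leaves $O(N^\e)$ choices for $h_1$. At most $L$ pairs have $\Delta_{h_2}(r)+m=0$, and for these there are $H$ choices. So $O(HLN^\e)$ triples $(h_1,h_2,r)$ occur.

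Fix such a triple. The polynomial $\Delta_{h_1}(n_1)-\Delta_{h_2}(r+h_1t)-m$ in $(n_1,t)$ has total degree $k-1$ and degree $k-1$ in $n_1$. Hence each of its irreducible factors of total degree $d$ contains $n_1^d$. A linear factor defines a line $Y_1=\alpha Y_2+\beta$ on which \eqref{maineq} holds identically. By \eqref{center} and $k\ge3$, this forces $h_1\alpha^{k-1}=h_2$ and $\beta=0$, so all solutions on the line are special. By Lemma \ref{curves}, the other factors give $O(N^\e(\frac NH)^{\frac12})$ solutions. Multiplying by the number of triples yields the claim.
\end{proof}

For large $L$ we use a sieve. The approach, fixing one difference and sifting the resulting congruence, is that of Hooley \cite{Ho1}.

\begin{lemma}\label{long}
For $0<|m|\le N$, equation \eqref{maineq} has $O(N^{2-\frac1{100}})$ solutions with \eqref{box}.
\end{lemma}

\begin{proof}
We may assume that $L=N$ and that $N$ is large. Put $H:=N^{\frac1{40}}$ and $R:=N^{\frac3{40}}$, and write $h$ for $h_1$.

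We first discard some values of $h$. Given $h$ and $n_1$, the positive integer $\Delta_{h_2}(n_2)$ is determined. It is divisible by $h_2$, and together with $h_2$ it determines $n_2$. Thus every $h$ occurs in $O(N^{1+\e})$ solutions. Factor $h=h'h''$, where $h'$ is the product of the primes that divide $h$ exactly once and do not divide $k!am$. Then $h''$ is a powerful number times a divisor of $k!am$. The reciprocals of the powerful numbers exceeding $T>0$ have sum $O(T^{-\frac12})$, so only $O(N^{1+\e}H^{-\frac12})$ integers $h\le N$ have $h''>H$. Hence the solutions with $h''>H$ or $h\le\frac NH$ number $O(N^{2-\frac1{80}+\e})$.

Now fix $h$ with $\frac NH<h\le N$ and $h''\le H$, and let $C(u,v):=P(u)-P(v)+m$. A solution is determined by $(u,v):=(n_2+h_2,n_2)$, and this pair belongs to
\[
\mathcal A:=\left\{(u,v)\in\{1,\dots,2N\}^2:C(u,v)\equiv0\pmod h\right\}.
\]
We show that $\mathcal A$ is evenly distributed in residue classes. Let $p\mid h'$. A linear factor of $C$ over $\overline\F_p$ would give an identity $P(\zeta v+\beta)=P(v)-m$. If $\zeta\ne1$, then evaluating at the fixed point of $v\mapsto\zeta v+\beta$ gives $m=0$ in $\F_p$. If $\zeta=1$, then the coefficient of $v^{k-1}$ gives $\beta=0$, and again $m=0$. As $p\nmid m$, there is no linear factor. Moreover, $C$ has at most $kp$ zeros modulo $p$. Therefore Lemma \ref{bombieri}, the Chinese Remainder Theorem, and the trivial bound modulo $h''$ give
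\[
S(\alpha,\beta):=\sum_{\substack{u,v\ (\mathrm{mod}\ h)\\ C(u,v)\equiv0\ (\mathrm{mod}\ h)}}e\left(\frac{\alpha u+\beta v}h\right)\ll H^2N^{\frac12+\e}\gcd(\alpha,\beta,h)^{\frac12},\qquad S(0,0)\ll HhN^\e.
\]
Let $d$ be coprime to $h$, and let $T(\alpha)$ be the sum of $e(-\frac{\alpha u}h)$ over those $1\le u\le2N$ which lie in a given class modulo $d$. Then $T(0)=\frac{2N}d+O(1)$. For $h\nmid\alpha$ we have $|T(\alpha)|\le\|\frac{\alpha d}h\|^{-1}$, where $\|\cdot\|$ is the distance to the nearest integer. It follows that
\[
\sum_{0<\alpha<h}|T(\alpha)|\gcd(\alpha,h)^{\frac12}\ll hN^\e,\qquad\sum_{0\le\alpha<h}|T(\alpha)|\ll N^{1+\e}.
\]
We detect the congruence modulo $h$ by Fourier inversion. The frequencies $(\alpha,\beta)\ne(0,0)$ contribute $O(h^{-2}\cdot H^2N^{\frac12+\e}\cdot hN)$. Hence the number of elements of $\mathcal A$ in any given class of $(\Z/d\Z)^2$ is
\begin{equation}\label{equi}
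S(0,0)\left(\frac{2N}{hd}\right)^2+O\left(H^3N^{\frac12+\e}\right).
\end{equation}
In particular, $|\mathcal A|\ll H^2N^{1+\e}$.

Let $\mathcal S$ be the set of primes $R<p\le2R$ with $p\equiv1\pmod{k-1}$ and $p\nmid h$, so that $|\mathcal S|\gg\frac R{\log(R)}$. For $p\in\mathcal S$, the polynomial $\Delta_h$ has degree $k-1\ge2$ modulo $p$. Let $\mathcal V_p\subset\F_p$ be its set of values, and let $\mu_p$ be the proportion of $(u,v)\in\F_p^2$ with $C(u,v)\in\mathcal V_p$. Weil's bound, the Cauchy--Schwarz inequality, and Parseval's identity give
\[
\left|\mu_p-\frac{|\mathcal V_p|}p\right|\le\frac1{p^3}\sum_{\alpha\in\F_p^\times}\Bigg|\sum_{u\in\F_p}e\left(\frac{\alpha P(u)}p\right)\Bigg|^2\Bigg|\sum_{z\in\mathcal V_p}e\left(\frac{\alpha z}p\right)\Bigg|\ll\frac1{\sqrt p}.
\]
Thus $1-\mu_p\ge\frac1{2k}$, by Lemma \ref{valueset}. Define $\psi_p(u,v):=1_{\mathcal V_p}(C(u,v))-\mu_p$. This function has mean zero modulo $p$. If $(u,v)$ comes from a solution, then $C(u,v)=\Delta_h(n_1)$, so $\psi_p(u,v)\ge\frac1{2k}$ for all $p\in\mathcal S$. The number of solutions with our value of $h$ is therefore
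\[
\ll\frac1{|\mathcal S|^2}\sum_{p,p'\in\mathcal S}\sum_{(u,v)\in\mathcal A}\psi_p(u,v)\psi_{p'}(u,v)\ll\frac{|\mathcal A|}{|\mathcal S|}+R^4H^3N^{\frac12+\e}\ll N^{1-\frac1{40}+\e}.
\]
Here, for $p\ne p'$, we use \eqref{equi} with $d=pp'$; the main terms cancel because $\psi_p\psi_{p'}$ has mean zero modulo $pp'$. Summing over $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
For a special quadruple, write $Y_j=dr_j$ with $\gcd(r_1,r_2)=1$. Then $h_1=tr_2^{k-1}$ and $h_2=tr_1^{k-1}$ for some $t\in\N$. As $Y_j\ll N$ and $k\ge3$, the number of special quadruples is
\[
\ll\sum_{r_1,r_2\ge1}\frac{NL}{\max(r_1,r_2)^k}\ll NL.
\]
Let $\kappa$ be as in Proposition \ref{paucity2}; we may assume that $\kappa\le\frac1{100}$. For $m=0$, the solutions of \eqref{maineq} that are excluded in Proposition \ref{paucity2} have $(n_1,h_1)=(n_2,h_2)$, so they are special. Together with Lemmas \ref{short} and \ref{long}, this shows that, for every $|m|\le N$, the number of non-special solutions is
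\[
\ll\min\left(N^{\frac12+\e}L^{\frac32},N^{2-\kappa}\right)\le\left(N^{\frac12+\e}L^{\frac32}\right)^{\frac23}\left(N^{2-\kappa}\right)^{\frac13}\ll N^{1-\frac\kappa4}L.
\]
The proposition follows with $\delta:=\frac\kappa4$, on summing over $|m|\le N^\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Corollaries \ref{cor1} and \ref{cor2}}\label{sec:main}

Shifting $n$ by a constant that depends only on $P$, and moving the omitted terms of $f$ into $g$, we may assume that the coefficients of $P$ are non-negative. Then, for $n>n'\ge1$,
\[
P(n)\asymp n^k,\qquad P(n)-P(n')\asymp(n-n')n^{k-1}.
\]
Choose $D\in\N$ with $DP\in\Z[x]$, and let $\delta$ be given by Proposition \ref{count} for $DP$. We set
\[
\gamma:=\frac{2s+1}{2k},\qquad\theta:=\frac\delta{3k},\qquad F(\tau):=f(e(\tau))-g(e(\tau)),\qquad v_y(x):=\log\left|y^\gamma F(x+iy)\right|.
\]
Note that $F\ne0$, since $f$ is unbounded by \eqref{hyp}, and that Lemma \ref{localJensen} applies to $F$. From now on, $y>0$ is sufficiently small and
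\[
N:=y^{-\frac1k},\qquad\text{so that}\qquad y^\gamma=N^{-s-\frac12},\quad y^\theta=N^{-\frac\delta3}.
\]
Implied constants may depend on $f$ and $g$. We call an interval $I$ {\it admissible} (for $y$) if $y^\theta\le|I|\le1$. We start with an upper bound.

\begin{lemma}\label{L2}
For admissible $I$, we have $\int_Ie^{2v_y(x)}dx\ll|I|$.
\end{lemma}

\begin{proof}
As $g$ is bounded, it suffices to treat $f$, to which we apply Lemma \ref{meanvalue}. The diagonal terms contribute $\ll\sum_{n\ge1}n^{2s}e^{-4\pi P(n)y}\ll N^{2s+1}$. If $n\ne n'$ and $|P(n)-P(n')|\le\frac1{|I|}\le N$, then $n,n'\ll\sqrt N$. So the other terms contribute $O(N^{s+1})$.
\end{proof}

To get a lower bound, we first damp the low frequencies. Define
\[
G_y(x):=y^\gamma\left(f(e(x+2iy))-f(e(x+4iy))\right)=\sum_{n\ge1}b(n)e(P(n)x),
\]
where $b(n):=y^\gamma a(n)(e^{-4\pi P(n)y}-e^{-8\pi P(n)y})$. By \eqref{hyp}, we have
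\begin{equation}\label{bbound}
b(n)\ll N^{-\frac12}\min\left(\left(\frac nN\right)^k,\left(\frac Nn\right)^7\right).
\end{equation}
The two conditions in \eqref{hyp} also imply that $\sum_{c_1N<n\le N}|a(n)|^2\gg N^{2s+1}$ for a small constant $c_1>0$. Hence there exists $c_0>0$, independent of $y$, with
\begin{equation}\label{blower}
B_y:=\sum_{n\ge1}|b(n)|^2\ge c_0.
\end{equation}
For $J\ge1$, let $K_J(x):=\frac1{Jy}(1-\frac{|x|}{Jy})^+$, which has integral one, and consider the local average
\[
V_J:=K_J*|G_y|^2.
\]
The next lemma bounds its variance on short intervals. This is where we use Proposition \ref{count}.

\begin{lemma}\label{variance}
For admissible $I$ and $J\ge1$, we have
\[
\int_I\left(V_J(x)-B_y\right)^2dx\ll\frac{|I|}J.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $K_J$ satisfies $0\le\widehat K_J(\xi)\le\min(1,\frac1{Jy|\xi|})$, and
\begin{equation}\label{offdiag}
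V_J(x)-B_y=\sum_{n\ne n'}b(n)\overline{b(n')}\widehat K_J\left(P(n)-P(n')\right)e\left(\left(P(n)-P(n')\right)x\right).
\end{equation}
By symmetry, it suffices to treat the terms with $n>n'$. We split these into blocks with $\frac X2<n\le X$ and $\frac L2<n-n'\le L$, where $L\le X$ are powers of two. A block has at most $XL$ terms. By \eqref{bbound}, its coefficients are
\[
\ll\frac1N\min\left(1,\left(\frac XN\right)^k\right)\min\left(1,\frac{L_0}L\right),\qquad\text{where }L_0:=\frac1{JyX^{k-1}}=\frac XJ\left(\frac NX\right)^k.
\]
We count the pairs of terms in a block whose frequencies differ by at most $\frac1{|I|}$. If $X\ge\sqrt N$, then $\frac D{|I|}\le X^\delta$, and Proposition \ref{count} shows that there are $O(XL)$ pairs. If $X<\sqrt N$, then there are trivially at most $(XL)^2\le XL(\frac NX)^2$ pairs. By Lemma \ref{meanvalue}, the norm of the block in $L^2(I,\frac{dx}{|I|})$ is therefore
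\begin{equation}\label{blocknorm}
\ll\frac{\sqrt{XL}}N\min\left(1,\left(\frac XN\right)^{k-1}\right)\min\left(1,\frac{L_0}L\right).
\end{equation}
The sum of $\sqrt L\min(1,\frac{L_0}L)$ over all powers of two is $O(\sqrt{L_0})$. Hence the sum of \eqref{blocknorm} over $L$ and $X$ is
\[
\ll\frac1{\sqrt J}\sum_X\min\left(\left(\frac XN\right)^{\frac k2},\left(\frac NX\right)^{\frac k2-1}\right)\ll\frac1{\sqrt J}.\qedhere
\]
\end{proof}

We next study where $F$ is small. For the following three lemmas, $y$ is a negative power of two. For a measurable set $E\subset\R$, put
\[
\nu_y(E):=\int_Ev_y^-(x)dx.
\]
A {\it dyadic interval} is an interval $[\frac j{2^\ell},\frac{j+1}{2^\ell})$ with $j\in\Z$ and $\ell\in\N_0$. A dyadic interval $Q$ of length $Jy$, with $J\ge1$, is said to have {\it size} $J$. We call it {\it deep} if
\[
\nu_y(Q)>100J\log(2J)|Q|.
\]
Deep intervals are rare.

\begin{lemma}\label{deep}
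For admissible $I$, the deep intervals of size $J$ contained in $I$ have total length $O(\frac{|I|}J)$.
\end{lemma}

\begin{proof}
Let $Q$ be deep of size $J$, and let $t\in\{y,3y\}$. For $x\in3Q$ and $x'\in Q$, we have $\cP_t(x-x')\ge\frac1{13\pi J^2y}$. Thus $\cP_t*v_y^-\ge2\log(2J)$ on $3Q$. By Lemma \ref{PJ} and Jensen's inequality, we obtain for $x\in3Q$
\[
\left|y^\gamma F(x+i(y+t))\right|^2\le\exp\left(2(\cP_t*v_y)(x)\right)\le\frac{1+\left(\cP_t*e^{2v_y}\right)(x)}{(2J)^4}.
\]
Put $W:=2+(\cP_y+\cP_{3y})*e^{2v_y}$. Since $g$ is bounded and $y$ is small, it follows that $|G_y|^2\le J^{-4}W+\frac{c_0}4$ on $3Q$. Hence $V_J\le J^{-4}K_J*W+\frac{c_0}4$ on $Q$. By \eqref{blower}, every $x\in Q$ therefore satisfies
\begin{equation}\label{alternative}
\left|V_J(x)-B_y\right|\ge\frac{c_0}2\qquad\text{or}\qquad\left(K_J*W\right)(x)\ge\frac{c_0J^4}4.
\end{equation}
By Lemma \ref{variance}, the first inequality holds on a subset of $I$ of measure $O(\frac{|I|}J)$. Applying Lemma \ref{L2} to all translates of $I$ gives $\int_IK_J*W\ll|I|$. So the second inequality holds on a subset of $I$ of measure $O(\frac{|I|}{J^4})$.
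\end{proof}

Let $I$ be an admissible dyadic interval. Its size is at least $y^{\theta-1}$, which is large, so $I$ itself is not deep by Lemma \ref{deep}. As in the Calder\'on--Zygmund decomposition, we consider the maximal deep intervals contained in $I$. They are disjoint. If $Q$ is one of them, of size $J$, then its dyadic parent is not deep, and thus
\begin{equation}\label{maximal}
\nu_y(Q)\ll J\log(2J)|Q|.
\end{equation}
For real $J_0\ge2$, let $E_y(I,J_0)$ be the union of those maximal deep intervals whose size exceeds $J_0$.

\begin{lemma}\label{stopping}
For an admissible dyadic interval $I$ and $J_0\ge2$, we have
\[
\nu_y(I)\le\nu_y\left(E_y(I,J_0)\right)+O\left(|I|\log^2(J_0)\right).
\]
In particular, $\nu_y(I)\ll|I|\log^2(\frac1y)$.
\end{lemma}

\begin{proof}
The part of $I$ outside the deep intervals is a union of intervals of size one which are not deep. It contributes $O(|I|)$. By \eqref{maximal} and Lemma \ref{deep}, the maximal deep intervals of size $J$ contribute $O(|I|\log(2J))$. We sum this over the powers of two $J\le J_0$. For the last claim, note that $E_y(I,\frac1y)$ is empty.
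\end{proof}

The second bound in Lemma \ref{stopping} is too weak to be inserted into Jensen's formula, whose main term has order $\log(\frac1y)$. However, it holds on short intervals. Used on a circle closer to the boundary, it gives a pointwise estimate, and this improves the bound. Define
\[
A:=\left\lceil\frac1\theta\right\rceil,\qquad\mathcal Z_{\cI}(y):=Z_{\cI}\left(e^{-2\pi y}\right)=2\pi\sum_{\substack{\xi\in\cI\\ \eta>y}}(\eta-y).
\]

\begin{lemma}\label{twocircles}
Let $I$ be a fixed dyadic interval with $3I\subset\cI$. Then we have, as $y\to0$,
\[
\nu_y(I)\le2\mathcal Z_{\cI}\left(y^A\right)+O\left(\left(\log\log\tfrac1y\right)^2\right).
\]
\end{lemma}

\begin{proof}
Put $y_1:=y^A$ and $t:=y-y_1$, so that $\frac y2\le t\le y$. Every dyadic interval $Q$ of length $y$ is admissible for $y_1$. Thus $\nu_{y_1}(Q)\ll y\log^2(\frac1y)$ by Lemma \ref{stopping}. Summing over all such $Q\subset\R$ gives, uniformly in $x$,
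\[
\left(\cP_t*v_{y_1}^-\right)(x)\ll\log^2\left(\tfrac1y\right).
\]
We apply Lemma \ref{PJ} above the line of height $y_1$, and use that $y^\gamma\ge y_1^\gamma$. This yields a constant $C_1\ge1$ such that
\begin{equation}\label{pointwise}
v_y^-(x)\le C_1\log^2\left(\tfrac1y\right)+\mathcal G(x),\qquad\text{where }\mathcal G(x):=\sum_{\eta>y_1}\frac12\log\left(1+\frac{4t(\eta-y_1)}{|x+iy-\rho|^2}\right).
\end{equation}
Choose $J_0:=2C_1\log^2(\frac1y)$. A deep interval $Q$ of size greater than $J_0$ has $\nu_y(Q)>J_0|Q|$. Integrating \eqref{pointwise} over $Q$ thus gives $\nu_y(Q)\le2\int_Q\mathcal G$. So Lemma \ref{stopping} implies that
\[
\nu_y(I)\le2\int_I\mathcal G(x)dx+O\left(\left(\log\log\tfrac1y\right)^2\right).
\]

It remains to bound the integral. By the last assertion of Lemma \ref{PJ}, the zeros with $\xi\in3I$ contribute at most $\mathcal Z_{\cI}(y_1)$. For any other zero and $x\in I$, we have $|x-\xi|\ge|I|$, and its summand is at most $\frac{2y(\eta-y_1)}{(x-\xi)^2}$. Grouping these zeros into classes modulo $\Z$, we see that they contribute $O_I(y\mathcal Z_{[0,1)}(y_1))$. This is $O_I(y\log(\frac1y))$, by Lemma \ref{localJensen} with $\phi=1$.
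\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{localJensen}, for smooth $\phi$ of period one,
\begin{equation}\label{jensenv}
2\pi\sum_{\substack{0\le\xi<1\\ \eta>y}}\phi(\xi)(\eta-y)=\gamma\log\left(\frac1y\right)\int_0^1\phi(x)dx+\int_0^1\phi(x)v_y(x)dx+O_\phi(1).
\end{equation}
For $r=e^{-2\pi y}$, we have $\log(\frac1y)\sim\log(\frac1{1-r})$. Lemma \ref{L2} gives $\int_0^1v_y^+\ll1$. The upper bound follows by choosing $\phi\ge1_{\cI}$ with $\int_0^1\phi$ arbitrarily close to $|\cI|$.

For the lower bound, fix a dyadic interval $I$ with $3I\subset\cI$ and $|I|\ge\frac{|\cI|}{16}$. Choose $0\le\phi\le1$ supported in $I+\Z$ with $\int_0^1\phi\ge\frac{|I|}2$. If $y$ is a negative power of two, then \eqref{jensenv} and Lemma \ref{twocircles} give
\[
\mathcal Z_{\cI}(y)\ge\frac{\gamma|I|}2\log\left(\frac1y\right)-2\mathcal Z_{\cI}\left(y^A\right)-O\left(\left(\log\log\tfrac1y\right)^2\right).
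\]
Since $\mathcal Z_{\cI}$ is non-increasing, we conclude that
\[
\mathcal Z_{\cI}\left(y^A\right)\ge\left(\frac{\gamma|\cI|}{96A}+o(1)\right)\log\left(\frac1{y^A}\right).
\]
By monotonicity, this extends from the heights $2^{-Aj}$ to all small heights. The theorem follows with $c:=\frac1{96A}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1} with $g=w$, the sum of $\log(\frac1{|q|})$ over the non-zero solutions in any sector diverges. Only finitely many solutions lie in a disc $|q|\le r<1$, and $\log(\frac1{|q|})\sim1-|q|$ as $|q|\to1$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that $\limsup_{n\to\infty}|c(n)|^{\frac1n}\le1$. Then $\sum_{n\ge1}c(n)\log(1-q^n)$ converges locally uniformly for $|q|<1$. Hence $f-g$ has no zero with $0<|q|<1$, contradicting Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:large}

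We keep the notation of Section \ref{sec:main}, now with $P(x)=x^k$ and $k\ge11^{24}$, and let $y\to0$ through negative powers of two. Let $p_J(y)$ be the total length of the deep intervals of size $J$ in $[0,1)$. By Lemma \ref{deep}, we have $p_J(y)\ll\frac1J$ uniformly in $y$. For fixed $J$, a sixth moment gives more.

\begin{lemma}\label{sixth}
We have $\limsup_{y\to0}p_J(y)\ll J^{-3}$.
\end{lemma}

\begin{proof}
The second inequality in \eqref{alternative} holds on a subset of $[0,1)$ of measure $O(J^{-4})$. So it suffices to show that $\int_0^1(V_J-B_y)^6\ll J^{-3}+o(1)$. Define a symmetric matrix $M$ with zero diagonal by
\[
M(n,m):=|b(n)b(m)|\widehat K_J\left(n^k-m^k\right)\qquad(n\ne m).
\]
The blocks in the proof of Lemma \ref{variance} have at most $XL$ entries, so \eqref{blocknorm} also bounds their Hilbert--Schmidt norms. Hence $\|M\|_{\mathrm{HS}}\ll J^{-\frac12}$. By \eqref{offdiag},
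\[
\int_0^1\left(V_J(x)-B_y\right)^6dx\le\sum_{n_1^k+\dots+n_6^k=m_1^k+\dots+m_6^k}\ \prod_{j=1}^6M(n_j,m_j).
\]
For a fixed permutation $\pi$, the terms with $m_j=n_{\pi(j)}$ add up to $\prod_\ell\operatorname{tr}(M^\ell)$, where $\ell$ runs over the cycle lengths of $\pi$. We have $\operatorname{tr}(M)=0$, and $|\operatorname{tr}(M^\ell)|\le\|M\|_{\mathrm{HS}}^\ell$ for $\ell\ge2$. Thus these terms contribute $O(J^{-3})$.

We sort the other solutions by the least $i\in\N_0$ such that all variables are at most $2^iN$. By Proposition \ref{paucity6}, there are $o(2^{6i}N^6)$ of them for each $i$, uniformly in $i$. By \eqref{bbound}, each contributes $O(2^{-7i}N^{-6})$. In total, they contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It is enough to prove that
\begin{equation}\label{goal}
\nu_y([0,1))=o\left(\log\left(\frac1y\right)\right).
\end{equation}
Indeed, \eqref{jensenv} with $0\le\phi\le1_{\cI+\Z}$ and the monotonicity of $\mathcal Z_\cI$ then give a lower bound which matches the upper bound of Theorem \ref{thm1}.

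Fix $J_0\ge2$. Let $E:=E_y([0,1),J_0)+\Z$, and split
\[
v_y^-=\alpha+\beta,\qquad\text{where }\beta:=v_y^-1_E.
\]
A dyadic interval of length $y$ outside $E$ is either not deep or contained in a maximal deep interval of size at most $J_0$. By \eqref{maximal}, the integral of $\alpha$ over it is $O(yJ_0^2\log(J_0))$. Hence $\cP_y*\alpha\le\Lambda$ for some $\Lambda\ll J_0^2\log(J_0)$ which does not depend on $y$. Define
\[
\Phi(y):=\int_0^1\left(\left(\cP_y*v_y^-\right)(x)-\Lambda\right)^+dx.
\]
Then we have
\begin{equation}\label{Phi}
\nu_y([0,1))-\Lambda\le\Phi(y)\le\int_0^1\beta(x)dx.
\end{equation}

We now compare $\Phi(y)$ with $\Phi(2y)$. Lemma \ref{PJ} gives $v_{2y}\le\cP_y*v_y+\gamma\log(2)$. Therefore
\[
\cP_{2y}*v_{2y}^-\ge\cP_{3y}*\beta-\omega,\qquad\text{where }\omega:=\cP_{3y}*v_y^++\gamma\log(2),
\]
and $\int_0^1\omega^2\ll1$ by Lemma \ref{L2}. Combining this with \eqref{Phi}, we obtain
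\begin{equation}\label{flux}
\Phi(y)-\Phi(2y)\le\int_0^1\min\left(\left(\cP_{3y}*\beta\right)(x),\Lambda+\omega(x)\right)dx.
\end{equation}
Let $E^*$ be the union of the intervals $3Q$, where $Q$ runs over the maximal deep intervals making up $E$. Put $\sigma(y):=\sum_{J>J_0}p_J(y)\log(2J)$, the sum being over powers of two. Then $|E^*\cap[0,1)|\ll\sigma(y)$. By the Cauchy--Schwarz inequality, $E^*$ contributes $O(\Lambda\sigma(y)+\sqrt{\sigma(y)})$ to \eqref{flux}. The integral of $\cP_{3y}$ outside $[-Jy,Jy]$ is $O(\frac1J)$. So, by \eqref{maximal}, the complement of $E^*$ contributes $O(\sigma(y))$.

By Lemma \ref{sixth} and the uniform bound $p_J(y)\ll\frac1J$, we have $\limsup_{y\to0}\sigma(y)\ll J_0^{-3}\log(J_0)$. It follows that
\[
\limsup_{y\to0}\left(\Phi(y)-\Phi(2y)\right)\ll\frac{\log(J_0)}{J_0}.
\]
Summing over the dyadic heights and using \eqref{Phi}, we get
\[
\limsup_{y\to0}\frac{\nu_y([0,1))}{\log\left(\frac1y\right)}\ll\frac{\log(J_0)}{J_0}.
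\]
The implied constant does not depend on $J_0$. Letting $J_0\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Concluding remarks}\label{sec:cr}

We end with four questions that our arguments do not answer.
\begin{enumerate}
\item Does the asymptotic formula of Theorem \ref{thm2} hold for every $P$ of degree at least three? The restriction on $P$ enters only through Lemma \ref{sixth}, so any other proof of that lemma would suffice.
\item Does Corollary \ref{cor1} hold if \eqref{hyp} is replaced by the assumption that \eqref{deff} has radius of convergence one and $\sum_n|a(n)|^2=\infty$? Proposition \ref{count} is a statement on average, and it gives too little if the coefficients are concentrated on a thin set.
\item What happens for the exponents $\lfloor n^\alpha\rfloor$ with non-integral $\alpha>2$? Here one needs a substitute for Proposition \ref{count}, whose proof relies on divisibility.
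\item For quadratic $P$, which series satisfying \eqref{hyp} omit a value? It would be interesting to know whether all of them are related to modular forms.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bo} E. Bombieri, {\it On exponential sums in finite fields}, Amer. J. Math. {\bf 88} (1966), 71--105.

\bibitem{BP} E. Bombieri and J. Pila, {\it The number of integral points on arcs and ovals}, Duke Math. J. {\bf 59} (1989), 337--357.

\bibitem{Br} T. Browning, {\it The polynomial sieve and equal sums of like polynomials}, Int. Math. Res. Not. (2015), no. 7, 1987--2019.

\bibitem{CS} J. Chalk and R. Smith, {\it On Bombieri's estimate for exponential sums}, Acta Arith. {\bf 18} (1971), 191--212.

\bibitem{Fu} W. Fuchs, {\it On the zeros of power series with Hadamard gaps}, Nagoya Math. J. {\bf 29} (1967), 167--174.

\bibitem{HB} D. Heath-Brown, {\it The density of rational points on curves and surfaces}, Ann. of Math. {\bf 155} (2002), 553--595.

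\bibitem{Ho1} C. Hooley, {\it On the representations of a number as the sum of four cubes. I}, Proc. London Math. Soc. {\bf 36} (1978), 117--140.

\bibitem{Ho2} C. Hooley, {\it On another sieve method and the numbers that are a sum of two $h$th powers}, Proc. London Math. Soc. {\bf 43} (1981), 73--109; {\it II}, J. Reine Angew. Math. {\bf 475} (1996), 55--75.

\bibitem{Mu} T. Murai, {\it The value-distribution of lacunary series and a conjecture of Paley}, Ann. Inst. Fourier {\bf 31} (1981), 135--156.

\bibitem{Na} F. Nazarov, {\it Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. {\bf 5} (1994), 663--717.

\bibitem{NNS} F. Nazarov, A. Nishry, and M. Sodin, {\it Log-integrability of Rademacher Fourier series, with applications to random analytic functions}, St. Petersburg Math. J. {\bf 25} (2014), 467--494.

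\bibitem{NS} P. Nicholls and L. Sons, {\it Minimum modulus and zeros of functions in the unit disc}, Proc. London Math. Soc. {\bf 31} (1975), 99--113.

\bibitem{Ra} K. Srinivasa Raghava, {\it Zeros, radial limits and the product expansion of a false theta function with character modulo $8$}, preprint (2026), arXiv:2609.18956.

\bibitem{SW} P. Salberger and T. Wooley, {\it Rational points on complete intersections of higher degree, and mean values of Weyl sums}, J. London Math. Soc. {\bf 82} (2010), 317--342.

\bibitem{WW} G. Weiss and M. Weiss, {\it On the Picard property of lacunary power series}, Studia Math. {\bf 22} (1963), 221--245.

\bibitem{Wo} T. Wooley, {\it Sums and differences of two cubic polynomials}, Monatsh. Math. {\bf 129} (2000), 159--169.

\bibitem{Zy} A. Zygmund, {\it Trigonometric series}, Vol. I, second edition, Cambridge University Press, 1959.

\end{thebibliography}

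\end{document}
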